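\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1pt}{}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Large time behavior of the driven 2D FENE model\\ at arbitrary Weissenberg number}
\author{Claude}
\date{Autonomous unpublished manuscript}
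\maketitle
\hrule

\begin{abstract}
We study the two-dimensional FENE dumbbell model, without centre-of-mass diffusion, when a steady force holds it far from equilibrium. Suppose that the Newtonian flow has a linearly stable, globally attracting steady state with nondegenerate stagnation points. We prove that for every Weissenberg number, if the solution is sufficiently dilute, the micro-macro system has exactly one stationary solution, and every weak solution converges to it exponentially. This covers the four-roll mill at all Reynolds and Weissenberg numbers. For an arbitrary smooth force, again in the dilute regime, we construct stationary solutions and unique global Lipschitz solutions with large data. The main tools are a trace inequality along streamlines and an estimate of the stress in $L^p\cap L^2$ with $p$ close to $1$.

\vspace*{5pt}
\noindent{\it Mathematics Subject Classification}: 35Q35, 35Q84, 35B40, 76A10.

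\vspace*{5pt}
\noindent{\it Keywords}: FENE dumbbell model; stationary solutions; high Weissenberg number; exponential convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

The finitely extensible nonlinear elastic (FENE) dumbbell model for a polymer solution driven by a force $f$ reads \cite{Bird}
\begin{align}\label{eq0}
\left\{\begin{array}{l}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P=f+\kappa\dv\tau,\qquad \dv u=0,\\[1ex]
\psi_t+u\cdot\nabla\psi=\dv_q\big[-\nabla u\,q\,\psi+\frac1{De}(\nabla_q\psi+\nabla_q\cU\,\psi)\big],\\[1ex]
\tau=\int_B q\otimes\nabla_q\cU\,\psi\,dq,\qquad \cU(q)=-k\log(1-|q|^2).
\end{array}\right.
\end{align}
Here $x\in\T=(\mathbb R/2\pi\mathbb Z)^2$, and $u$ is the velocity, with $(\nabla u)_{ij}=\partial_ju_i$. The elongation $q$ of a polymer lies in the unit disc $B$. Its probability density is $\psi(t,x,\cdot)$, which has no flux through $\partial B$. The constants $\nu>0$ and $De>0$ are the solvent viscosity and the relaxation time, and $\kappa\ge0$ is proportional to the polymer concentration. The Weissenberg number of a flow is $De\,\|\nabla u\|_{L^\infty}$. We assume throughout that $k>1$, that $f=f(x)$ is smooth, and that $f$ and all velocities have mean zero.

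Let $\psi_\infty=e^{-\cU}/\int_Be^{-\cU}dq$ and $h=\psi/\psi_\infty$. The Fokker--Planck equation becomes
\begin{align}\label{eq1}
h_t+u\cdot\nabla h=\tfrac1{De}Lh+D_{\nabla u}h,\qquad
Lh=\frac{\dv_q(\psi_\infty\nabla_qh)}{\psi_\infty},\qquad
D_Ah=-\frac{\dv_q(Aq\,\psi_\infty h)}{\psi_\infty}.
\end{align}
We write $\tau(h)$ for the stress, $\cL^r=L^r(B,\psi_\infty dq)$, and $\cH^1=\{g\in\cL^2:\nabla_qg\in\cL^2\}$. We set $\langle g,\chi\rangle=\int_Bg\chi\psi_\infty dq$. A \emph{density} is a function $h\ge0$ with $\langle h,1\rangle=1$. Its entropy and Fisher information are
$$\sH(h)=\langle h,\log h\rangle,\qquad \sI(h)=4\|\nabla_q\sqrt h\|^2_{\cL^2}.$$

\subsection{Short reviews for flows near equilibrium}

When $f=0$ the state $(0,\psi_\infty)$ is stationary. Global solutions near it were constructed by F.-H. Lin, C. Liu and P. Zhang \cite{LLZ} for Hookean-type springs, and by N. Masmoudi \cite{M08} for FENE springs. Decay rates in the whole space were obtained by L. He and P. Zhang \cite{HZ}, M. Schonbek \cite{Sch}, and W. Luo and Z. Yin \cite{LY}. For compressible fluids, N. Jiang, Y. Liu and T.-F. Zhang \cite{JLZ} proved global existence near equilibrium. W. Deng, W. Luo and Z. Yin \cite{DLY} then found the optimal decay rates in two dimensions, and their paper is our starting point.

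For large data, Masmoudi \cite{M13} constructed global weak solutions of the FENE model and posed their regularity in two dimensions as a problem. Large regular solutions are known for co-rotational drag \cite{M08}, for rod-like polymers \cite{CM}, and for the Oldroyd-B model with stress diffusion \cite{CK,WZZ}.

\subsection{Short reviews for driven flows}

In the decay theorems above, the Weissenberg number tends to zero. The flows of interest in rheology are driven, and their Weissenberg number stays large. Much less is known about them.

The basic work on their large time behavior is due to B. Jourdain, C. Le Bris, T. Leli\`evre and F. Otto \cite{JLLO}; see also \cite{ACM}. They used relative entropy to prove exponential convergence of regular solutions to a non-equilibrium stationary state. That state is assumed to exist and to satisfy regularity and smallness conditions, which they verify for homogeneous flows with small strain rate. For a prescribed constant velocity gradient of any size, the stationary Fokker--Planck equation was solved in \cite{CP}.

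For non-homogeneous flows even existence is a problem. The theory of steady viscoelastic flows, which begins with M. Renardy \cite{R85}, concerns slow flows. At a hyperbolic stagnation point the flow creates spatial gradients faster than the polymers relax, and the stress is expected to lose smoothness along the outgoing streamline \cite{R06,TS07}. This is one aspect of the high Weissenberg number problem \cite{RT}. We know of no earlier existence or stability theorem for stationary solutions of \eqref{eq0} with hyperbolic points and large Weissenberg number, even for small $\kappa>0$.

\subsection{Main results}

A \emph{weak solution} is a pair $(u,h)$ on $[0,\infty)$ with the following properties:
\begin{itemize}
\item $u\in L^\infty_{loc}(L^2)\cap L^2_{loc}(H^1)$, and $h(t,x,\cdot)$ is a density for a.e.\ $(t,x)$;
\item $\sH(h_0)\in L^1(\T)$ and $\sI(h)\in L^1_{loc}(L^1)$;
\item the first line of \eqref{eq0} and, for every $\chi\in C^\infty(\bar B)$, the equation
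$$\partial_t\langle h,\chi\rangle+\dv(u\langle h,\chi\rangle)=\int_B\big(\nabla u\,q\,h-\tfrac1{De}\nabla_qh\big)\cdot\nabla_q\chi\,\psi_\infty dq$$
hold in the sense of distributions, with data $(u_0,h_0)$.
\end{itemize}
No energy inequality is required. This class contains the solutions of \cite{M13}, whose construction is unaffected by a smooth force. Our proofs do not use that construction.

Let $u_*$ be a stationary solution of the Navier--Stokes equations, that is, of the first line of \eqref{eq0} with $\kappa=0$. Let $\bP$ be the Leray projector and $\bA v=-\nu\Delta v+\bP(u_*\cdot\nabla v+v\cdot\nabla u_*)$. We consider three hypotheses, none of which involves the polymers:
\begin{itemize}
\item[(H1)] every eigenvalue of $\bA$ has positive real part;
\item[(H2)] $\det\nabla u_*\neq0$ at every zero of $u_*$;
\item[(H3)] every Navier--Stokes solution with $L^2$ data converges to $u_*$ in $L^2$.
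\end{itemize}

\begin{theo}\label{th1}
Let $\nu,De>0$ be arbitrary, and assume {\rm(H1)} and {\rm(H2)}. There are positive constants $\kappa_0,\delta,\theta,\varepsilon_1$ such that, for $0\le\kappa\le\kappa_0$, system \eqref{eq0} has a stationary solution $(\bar u,\bar h)$ with
$$\|\bar u-u_*\|_{C^{1,\delta}}\le C\kappa,\qquad \bar h\in C^\delta(\T;\cL^2),$$
and the following holds.

{\rm(i)} Every weak solution with $\|u_0-u_*\|_{L^2}\le\varepsilon_1$ and $\kappa\int_{\T}\sH(h_0)dx\le1$ satisfies
\begin{align}\label{decay}
\left\{\begin{array}{l}
\sup\limits_{t\ge0}e^{\theta t}\big(\|u-\bar u\|^2_{L^2}+\|\psi-\bar\psi\|^2_{L^1(\T\times B)}\big)<\infty,\\[1.5ex]
\int_0^\infty e^{\theta t}\big(\|\nabla(u-\bar u)\|^2_{L^2}+\|\tau(h)-\tau(\bar h)\|^2_{L^2}\big)dt<\infty,
\end{array}\right.
\end{align}
where $\bar\psi=\bar h\psi_\infty$.

{\rm(ii)} If {\rm(H3)} also holds, then \emph{every} weak solution satisfies \eqref{decay}. In particular $(\bar u,\bar h)$ is the only stationary weak solution.
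\end{theo}

The threshold $\kappa_0$ does not depend on the initial data. The standard example is the four-roll mill studied in \cite{TS07}.

\begin{coro}\label{cor}
Let $u_*=U\nabla^\perp(\cos x_1+\cos x_2)$ and $f=\nu u_*$. For all $U,\nu,De>0$ there is $\kappa_0>0$ such that, for $\kappa\le\kappa_0$, every weak solution of \eqref{eq0} converges exponentially to the unique stationary solution. The same holds for any $f$ whose Newtonian flow satisfies {\rm(H2)} and $\|\nabla u_*\|_{L^\infty}<\nu$.
\end{coro}

Our second theorem makes no assumption on the Newtonian flow, which may be chaotic.

\begin{theo}\label{th2}
Let $f,\nu,De$ and $M>0$ be arbitrary. There are $\delta,\kappa_1>0$ such that the following holds for $0\le\kappa\le\kappa_1$.

{\rm(i)} System \eqref{eq0} has a stationary solution in $C^{1,\delta}\times C^\delta(\T;\cL^2)$.

{\rm(ii)} If $\dv u_0=0$, each $h_0(x,\cdot)$ is a density, and $\|u_0\|_{C^2}+\|h_0\|_{C^1(\T;\cH^1)}\le M$, then there is a global solution with
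$$\sup_{t\ge0}\big(\|u(t)\|_{C^{1,\delta}}+\|h(t)\|_{C^\delta(\T;\cL^2)}\big)<\infty .$$
It is unique among weak solutions for which $\|\nabla u\|_{L^\infty}+\|h\|_{L^\infty(\cL^2)}$ is locally bounded in time.
\end{theo}

\begin{rema}
The thresholds $\kappa_0,\kappa_1$ depend on $f,\nu,De,k$, and we prove nothing beyond them. Some restriction in Theorem \ref{th1} is to be expected, since simulations of the four-roll mill for the Oldroyd-B model show elastic instabilities \cite{TS09}. Finite extensibility is also essential. For $\cU=\frac12|q|^2$ and $\kappa=0$, the stress grows exponentially at any saddle whose stretching rate exceeds $1/De$. Compressible flows are not treated here.
\end{rema}

A small $\kappa$ does not make the problem a regular perturbation. Suppose that the polymers relax at rate $c$ and trajectories separate at rate $\Lambda\gg c$. Estimates for $\nabla_xh$ then grow like $e^{(\Lambda-c)t}$, and the stationary profile formally behaves like $\dist^{c/\Lambda}$ near a separatrix. The equation for $h-\bar h$ contains the term $(u-\bar u)\cdot\nabla_x\bar h$, which therefore cannot be expected to lie in $L^2$. We proceed in three steps.

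\noindent{\bf Step 1.} The Fokker--Planck equation forgets its data exponentially under any bounded drift. This controls the $C^\delta$ norm of $h$ for $\delta<c/\Lambda$ and yields existence.

\noindent{\bf Step 2.} A steady planar flow preserves its stream function. From this we prove, for $p$ slightly larger than $1$, that
$$\|v\cdot\nabla_x\bar h\|_{L^p(\cL^2)}\lesssim\|v\|_{W^{1,p}}.$$
This inequality replaces the missing regularity of $\bar h$.

\noindent{\bf Step 3.} Along each trajectory of a weak solution we use $\cL^1$ contraction when $\nabla u$ is moderate, and entropy when it is large. This bounds the stress by the velocity gradient in $L^p\cap L^2$, with no smallness assumption on the solution.

Several ingredients are borrowed. Step 1 uses the method of Nash \cite{Nash} and the balance of rates behind the H\"older section theorem \cite{HPS}. The streamline frame in Step 2 is classical; see \cite{BM} for its use with planar autonomous flows. The entropy inequality is that of \cite{JLLO}.

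Section 2 collects the linear estimates. Section 3 constructs the stationary solution, and Section 4 proves Theorem \ref{th1} and Corollary \ref{cor}. Section 5 proves Theorem \ref{th2}.

\section{Preliminaries}

Replacing $u(t)$ by $De\,u(De\,t)$ changes $(\nu,f,\kappa)$ into $(De\,\nu,De^2f,De^2\kappa)$. So we take $De=1$ from now on, and a large Weissenberg number means a large $\nabla u$. We write $L_A=L+D_A$, $d=k+2$, and $a\lesssim b$ for $a\le Cb$. Constants never depend on $\kappa$. The operator $J_\varepsilon$ is a standard mollifier on $\T$.

Part (a) of the next lemma consists of the weighted Hardy and Sobolev inequalities \cite{OK}. Part (b) follows from the uniform convexity of $\cU$ \cite{BGL,ASZ}.

\begin{lemm}\label{lem1}
{\rm(a)} $C_c^\infty(B)$ is dense in $\cH^1$, and $\|g\nabla_q\cU\|_{\cL^2}+\|g\|_{\cL^{2d/(d-2)}}\lesssim\|g\|_{\cH^1}$.

{\rm(b)} We have $\|g-\langle g,1\rangle\|_{\cL^2}\lesssim\|\nabla_qg\|_{\cL^2}$, and $\sH(h)\lesssim\sI(h)$ for densities $h$. Moreover
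$$\|\nabla_qe^{tL}\chi\|_{L^\infty}\le\min\big(\|\nabla_q\chi\|_{L^\infty},\ t^{-1/2}\|\chi\|_{L^\infty}\big).$$
\end{lemm}

By (a), for all $g$ and all densities $h$,
\begin{align}\label{basic}
\|D_Ag\|_{\cL^2}\lesssim|A|\|g\|_{\cH^1},\qquad\langle D_Ag,1\rangle=0,\qquad|\tau(g)|\lesssim\|g\|_{\cL^2},\qquad|\tau(h)|^2\lesssim1+\sI(h).
\end{align}
For a matrix function $A\in L^2_{loc}$, let $S(t,s)$ be the propagator of $g_t=L_{A(t)}g$ in $\cL^2$. It is given by J.-L. Lions' theorem and satisfies
\begin{align}\label{en}
\tfrac d{dt}\|g\|^2_{\cL^2}+\|\nabla_qg\|^2_{\cL^2}\le|A|^2\|g\|^2_{\cL^2}.
\end{align}
It preserves positivity and $\langle g,1\rangle$, so it extends to a contraction of $\cL^1$. For densities of finite entropy we have $\frac d{dt}\sH+\sI\le|A|\sqrt{\sI}$, and hence
\begin{align}\label{ent}
\tfrac d{dt}\sH(h)+\tfrac12\sI(h)\le\tfrac12|A|^2 .
\end{align}

\begin{lemm}\label{lem2}
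For every $K>0$ there are $C_K$ and $\eta\in(0,1)$ with the following properties. If $s<t\le s+2$ and $\int_s^t|A|^2\le K$, then
\begin{align}\label{smooth}
\|S(t,s)g\|_{\cL^2}\le C_K\min\big(\|g\|_{\cL^2},\ (t-s)^{-d/4}\|g\|_{\cL^1}\big).
\end{align}
If $\int_s^{s+1}|A|^2\le K$ and $\langle g,1\rangle=0$, then
\begin{align}\label{contr}
\|S(s+1,s)g\|_{\cL^1}\le(1-\eta)\|g\|_{\cL^1}.
\end{align}
\end{lemm}

\begin{proof}
Lemma \ref{lem1}(a) gives the Nash inequality $\|g\|_{\cL^2}^{2+4/d}\lesssim\|g\|^2_{\cH^1}\|g\|_{\cL^1}^{4/d}$. Together with \eqref{en} and the $\cL^1$ contraction, it yields \eqref{smooth}.

For \eqref{contr}, take $s=0$ and let $h(t)$ be a solution which is a density. We measure subsets of $B$ by $\psi_\infty dq$. By \eqref{smooth}, $\|h\|_{\cL^2}\le R=R(K)$ on $[\frac12,1]$. So the set $\{h\ge\frac12\}$ has measure at least $1/(4R^2)$ at these times.

Let $\lambda=\log(h+\epsilon)$ with $0<\epsilon<\frac12$, and let $\mu=\langle\lambda,1\rangle$. Since $\lambda\ge-1$ on $\{h\ge\frac12\}$, the Poincar\'e inequality gives
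$$\mu'\ge\tfrac12\|\nabla_q\lambda\|_{\cL^2}^2-\tfrac12|A|^2\ge c_K(\mu+1)_-^2-\tfrac12|A|^2\qquad\text{on }[\tfrac12,1].$$
Thus $\tilde\mu=\mu+\frac12\int_{1/2}^t|A|^2$ satisfies $\tilde\mu'\ge c_K(\tilde\mu+1)_-^2$. It follows that $\mu(1)\ge-C_K$, uniformly in $\epsilon$. As $\lambda\le h$, we get $\langle\lambda_-(1),1\rangle\le C_K+1$. Hence $\{h(1)<\epsilon\}$ has measure at most $\frac14$ for some $\epsilon=\epsilon(K)$.

Any two such solutions therefore satisfy $\langle\min(h_1(1),h_2(1)),1\rangle\ge\epsilon/2$, that is, $\|h_1(1)-h_2(1)\|_{\cL^1}\le2-\epsilon$. Apply this to the normalized positive and negative parts of $g$.
\end{proof}

\begin{lemm}\label{lem3}
Let $|A(t)|\le\Lambda$. There is $c=c(\Lambda)>0$ such that the following hold, with constants depending on $\Lambda$.

{\rm(a)} $\|S(t,s)g\|_{\cL^2}\lesssim e^{-c(t-s)}\|g\|_{\cL^2}$ if $\langle g,1\rangle=0$.

{\rm(b)} For a density $h$, $\|S(t,s)h\|_{\cH^1}\lesssim1$ if $t\ge s+1$, and $\|S(t,s)h\|_{\cH^1}\lesssim\|h\|_{\cH^1}$ for all $t\ge s$.

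{\rm(c)} If $A$ is constant, then $\|L_Ae^{tL_A}g\|_{\cL^2}\lesssim(1+t^{-1})e^{-ct}\|g\|_{\cL^2}$.
\end{lemm}

\begin{proof}
Part (a) follows by iterating \eqref{contr} and then using \eqref{smooth}. Testing the equation with $Lh$ and using \eqref{basic} gives $\frac d{dt}\|\nabla_qh\|^2_{\cL^2}\lesssim\|h\|^2_{\cH^1}$. With \eqref{en}, \eqref{smooth} and the uniform Gr\"onwall lemma, this proves (b).

The operators $-L_A$ are associated with closed forms on $\cH^1$ which are sectorial, uniformly for $|A|\le\Lambda$. This gives (c) for $t\le1$. For $t\ge1$ apply (a) to $L_Ae^{L_A}g$, which has mean zero.
\end{proof}

If $h_1,h_2$ are densities which solve the equation with drifts $A_1,A_2$, and $S_1$ is the propagator of $A_1$, then
\begin{align}\label{duh}
(h_1-h_2)(t)=S_1(t,s)(h_1-h_2)(s)+\int_s^tS_1(t,s')D_{A_1-A_2}h_2(s')\,ds'.
\end{align}
Here $S_1$ acts only on functions of mean zero.

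The next lemma reduces weak solutions to these propagators.

\begin{lemm}\label{lem4}
Let $(u,h)$ be a weak solution, and let $X(t,x)$ be the measure preserving DiPerna--Lions flow of $u$. For a.e.\ $x$, the drift $A(t)=\nabla u(t,X(t,x))$ is in $L^2_{loc}$, and $h(t,X(t,x))=S(t,0)h_0(x)$ for a.e.\ $t$.
\end{lemm}

\begin{proof}
Each $\langle h,\chi\rangle$ is a bounded solution of a transport equation with integrable source. By \cite{DL} it can be integrated along a.e.\ trajectory. We do this for a countable $C^1$-dense family of $\chi$. Then, for a.e.\ $x$, $h(t,X)$ is a weak solution of $h_t=L_{A(t)}h$ with $\sI\in L^1_{loc}$. By \eqref{ent}, so is $S(t,0)h_0$.

Their difference $g$ is bounded in $\cL^1$ and has $\nabla_qg\in L^1_{loc}(\cL^1)$. So Lipschitz test functions are admissible. For $\chi\in C_c^\infty(B)$, Lemma \ref{lem1}(b) shows that $s\mapsto e^{(t-s)L}\chi$ is $C^1$ with Lipschitz values. We test with this function and integrate by parts in $q$, which is justified by truncating the two densities. This gives
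$$\langle g(t),\chi\rangle=\int_0^t\langle g,Aq\cdot\nabla_qe^{(t-s)L}\chi\rangle ds,\quad\text{so}\quad\|g(t)\|_{\cL^1}\le\int_0^t\frac{|A|\,\|g\|_{\cL^1}}{\sqrt{t-s}}ds .$$
By the Hardy--Littlewood--Sobolev inequality, $\|g\|_{L^4(0,T;\cL^1)}\lesssim\|A\|_{L^2(0,T)}\|g\|_{L^4(0,T;\cL^1)}$. Hence $g=0$ for a short time, and then for all time by iteration.
\end{proof}

We identify $h$ with this representative. By \eqref{basic}, $\tau(h)\in L^2_{loc}(L^2)$. So $u$ is continuous in $L^2$ and satisfies the energy equality, as usual in two dimensions.

\begin{lemm}\label{lem5}
Assume {\rm(H1)}, and let $1<p<2$. For all small $\theta>0$, the solution of $w_t+\bA w=\bP\dv G$ satisfies, uniformly in $T$ and for $r\in\{p,2\}$,
\begin{align*}
\int_0^Te^{\theta t}\|\nabla w\|^r_{L^r}dt&\lesssim\|w_0\|_{L^2}^r+\int_0^Te^{\theta t}\|G\|^r_{L^r}dt,\\
\sup_{[0,T]}e^{\theta t}\|w\|^2_{L^2}&\lesssim\|w_0\|^2_{L^2}+\int_0^Te^{\theta t}\|G\|^2_{L^2}dt .
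\end{align*}
\end{lemm}

\begin{proof}
The operator $\bA$ is a first order perturbation of $-\nu\Delta$ and has compact resolvent. So the heat estimates hold for $t\le1$, and (H1) gives exponential decay afterwards. For some $\theta_0>0$,
$$\|e^{-t\bA}\bP\dv G\|_{L^r}\lesssim t^{-1/2}e^{-\theta_0t}\|G\|_{L^r},\qquad\|e^{-t\bA}w_0\|_{L^2}\lesssim e^{-\theta_0t}\|w_0\|_{L^2}.$$
By Young's inequality, $\int_0^Te^{\theta t}\|w\|_{L^r}^r$ is bounded by the right side of the first estimate. Now treat $u_*\otimes w+w\otimes u_*$ as part of $G$. Maximal regularity for the heat equation gives the first estimate, and the energy identity gives the second.
\end{proof}

\section{The stationary solution}

In this section $u$ is a time-independent, divergence-free field with flow $X_t$, and
\begin{align}\label{class}
\|\nabla u\|_{L^\infty}\le\Lambda,\qquad\|u\|_{C^{1,\delta}}\le M,\qquad\delta=\min\Big(\frac14,\frac{c(\Lambda)}{2\Lambda}\Big).
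\end{align}
Constants may depend on $\Lambda$ and $M$. Let $S_x$ be the propagator of the drift $A_x(t)=\nabla u(X_tx)$, and define
$$h[u](x)=\lim_{s\to-\infty}S_x(0,s)1 .$$
The limit exists in $\cL^2$ by Lemma \ref{lem3}(a), and it is a density. The function $t\mapsto h[u](X_tx)$ solves the Fokker--Planck equation with drift $A_x$. Hence $h=h[u]$ solves $u\cdot\nabla h=L_{\nabla u}h$.

\begin{prop}\label{prop1}
Under \eqref{class}, $h=h[u]$ satisfies
\begin{align}\label{hol}
\|h\|_{L^\infty(\cH^1)}+\|h\|_{C^\delta(\cL^2)}\lesssim1,\qquad\|u\cdot\nabla h(x)\|_{\cL^2}\lesssim|u(x)|^\delta .
\end{align}
Moreover $h\in C(\T;\cH^1)$, and $u\mapsto h[u]$ is continuous on the set \eqref{class} from $C^1$ to $C(\T;\cL^2)$.
\end{prop}

\begin{proof}
The $\cH^1$ bound is Lemma \ref{lem3}(b). Letting $s\to-\infty$ in \eqref{duh} gives
\begin{align}\label{diff}
h(x)-h(y)=\int_{-\infty}^0S_x(0,s)D_{A_x(s)-A_y(s)}h(X_sy)\,ds .
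\end{align}
We have $|A_x(s)-A_y(s)|\lesssim e^{\delta\Lambda|s|}|x-y|^\delta$ and $\delta\Lambda\le c/2$. So \eqref{basic} and Lemma \ref{lem3}(a) give the H\"older bound. The same formula for two different fields gives the continuity in $u$, by dominated convergence.

Next fix $x$ and put $A_0=\nabla u(x)$. We freeze the drift at $A_0$, write Duhamel's formula on $[-T,0]$, and apply $L_{A_0}$. By Lemma \ref{lem3}(c) we can let $T\to\infty$, and we obtain
$$L_{A_0}h(x)=\int_0^\infty L_{A_0}e^{sL_{A_0}}D_{A_x(-s)-A_0}h(X_{-s}x)\,ds .$$
Since $|X_{-s}x-x|\le se^{\Lambda s}|u(x)|$,
$$\|u\cdot\nabla h(x)\|_{\cL^2}=\|L_{A_0}h(x)\|_{\cL^2}\lesssim|u(x)|^\delta\int_0^\infty(1+s^{-1})s^\delta e^{-cs/2}ds .$$
This proves \eqref{hol}. In particular $Lh$ is bounded in $\cL^2$. Continuity in $\cH^1$ then follows from $\|\nabla_qg\|^2_{\cL^2}\le\|Lg\|_{\cL^2}\|g\|_{\cL^2}$.
\end{proof}

The next estimate is the key to stability, and it is special to two dimensions. Fix $p$ with $1<p<\frac2{2-\delta}$.

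\begin{prop}\label{prop2}
Let $u$ be smooth and satisfy \eqref{class}. Assume that its zero set $Z$ has at most $M$ points and that $|u(x)|\ge M^{-1}\dist(x,Z)$. Put
$$\gamma=\|\nabla_xh[u]\|_{\cL^2},\qquad m=\frac{|\nabla^2u|}{|u|}+|u|^{\delta-2}.$$
Then $m\in L^p$, $h[u]\in W^{1,p}(\T;\cL^2)$, and
\begin{align}\label{key}
\big\||u|^{-1}\gamma\big\|_{L^p}\lesssim\|m\|_{L^p},\qquad\|v\gamma\|_{L^p}\lesssim\|m\|_{L^p}\|v\|_{W^{1,p}}\quad\text{for all }v\in W^{1,p}.
\end{align}
\end{prop}

\begin{proof}
We have $m\in L^p$ because $p(2-\delta)<2$. Since $u$ has mean zero, $u=\nabla^\perp\varphi$ for a Morse function $\varphi$ on $\T$. Let $\Gamma$ be the union of the critical level sets of $\varphi$. It is a closed set of finite length, and every trajectory outside it is periodic.

\medskip\noindent{\bf The derivative across streamlines.}
Let $e=\nabla\varphi/|\nabla\varphi|^2$ and $F_s=\nabla X_s(x)$, where $x\notin\Gamma$. Since $\varphi\circ X_s=\varphi$,
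$$F_su(x)=u(X_sx),\qquad F_se(x)=(e+\alpha(s)u)(X_sx)$$
for a scalar function $\alpha$ with $\alpha(0)=0$. From $\partial_sF_s=\nabla u\,F_s$ we find
\begin{align}\label{alpha}
\alpha'u=e\cdot\nabla u-u\cdot\nabla e,\qquad\text{so that}\qquad|\alpha'(s)|\lesssim|u(X_sx)|^{-2}.
\end{align}
Thus $F_s$ grows at most linearly in $s$, locally uniformly off $\Gamma$. We may therefore differentiate \eqref{diff}. It follows that $h=h[u]$ is $C^1$ off $\Gamma$, with
$$\xi\cdot\nabla h(x)=\int_{-\infty}^0S_x(0,s)\big[D_{(F_s\xi\cdot\nabla)\nabla u}h\big](X_sx)\,ds\qquad(\xi\in\mathbb R^2).$$
Applying this at the point $X_sx$ with $\xi=u(X_sx)$ gives
$$(u\cdot\nabla h)(X_sx)=\int_{-\infty}^sS_x(s,s')\big[D_{(u\cdot\nabla)\nabla u}h\big](X_{s'}x)\,ds' .$$
Now take $\xi=e(x)$, write $\alpha(s')=-\int_{s'}^0\alpha'(s)ds$, and use Fubini's theorem:
$$e\cdot\nabla h(x)=\int_{-\infty}^0S_x(0,s)\big[D_{(e\cdot\nabla)\nabla u}h-\alpha'(s)\,u\cdot\nabla h\big](X_sx)\,ds .$$
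The factor $F_s$ has disappeared from this formula. The bracket has mean zero in $q$. By \eqref{basic}, \eqref{hol} and \eqref{alpha}, its $\cL^2$ norm is at most $Cm(X_sx)$. Define
$$R_\pm\phi(x)=\int_0^\infty e^{-cs}\phi(X_{\pm s}x)\,ds .$$
Since $\nabla h=(e\cdot\nabla h)\nabla\varphi+(u\cdot\nabla h)u/|u|^2$, Lemma \ref{lem3}(a) and \eqref{hol} give
\begin{align}\label{point}
\gamma\lesssim|u|\,R_-m+|u|^{\delta-1}.
\end{align}
The flow preserves measure, so $R_-$ is bounded on $L^p$. This proves the first bound in \eqref{key}. Finally $h$ is continuous, and almost every line parallel to an axis meets $\Gamma$ in finitely many points. Hence $h\in W^{1,p}(\T;\cL^2)$.

\medskip\noindent{\bf The trace inequality.}
It suffices to consider smooth $v$. Since $p<2$, Hardy's inequality gives
\begin{align}\label{hardy}
\big\||u|^{-1}v\big\|_{L^p}\lesssim\|v\|_{W^{1,p}}.
\end{align}
This takes care of the last term in \eqref{point}, because $\|m\|_{L^p}\gtrsim1$. For the other term, Jensen's inequality and duality give
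$$\int|v|^p|u|^p(R_-m)^pdx\lesssim\int|v|^p|u|^pR_-(m^p)\,dx=\int m^p\,R_+(|u|^p|v|^p)\,dx .$$

The periods of the closed orbits are bounded below. Indeed $|u(X_sx)-u(x)|\le(e^{\Lambda s}-1)|u(x)|$. So for $0<s\le s_0(\Lambda,M)$ the displacement in $\mathbb R^2$ has a positive component along $u(x)$, and its length is less than $2\pi$.

Consequently $R_+\phi(x)$, for $\phi\ge0$, is bounded by a constant times the integral of $\phi$ over one period. Let $x\notin\Gamma$ and $a=\varphi(x)$. Arc length along the orbit is $d\ell=|u|\,ds$, so
\begin{align*}
R_+(|u|^p|v|^p)(x)&\lesssim\int_{\{\varphi=a\}}|\nabla\varphi|^{p-1}|v|^p\,d\ell=\int_{\{\varphi<a\}}\dv\big(|v|^p|\nabla\varphi|^{p-2}\nabla\varphi\big)dx\\
&\lesssim\int\big(|v|^{p-1}|\nabla v|+|u|^{p-2}|v|^p\big)dx\lesssim\|v\|^p_{W^{1,p}}.
\end{align*}
In the last step we used $|u|^{p-2}\lesssim|u|^{-p}$ and \eqref{hardy}. This proves the second bound in \eqref{key}.
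\end{proof}

We now couple $h[u]$ to the momentum equation. For the rest of this section and in Section 4, $\Lambda=\|\nabla u_*\|_{L^\infty}+1$, and $\delta$ and $p$ are chosen as above.

\begin{prop}\label{prop3}
Assume {\rm(H1)} and {\rm(H2)}. For small $\kappa$, system \eqref{eq0} has a stationary solution $(\bar u,\bar h)$ with $\bar h=h[\bar u]$ and $\|\bar u-u_*\|_{C^{1,\delta}}\lesssim\kappa$. Moreover $\bar h\in W^{1,p}(\T;\cL^2)$, and $\bar\gamma=\|\nabla_x\bar h\|_{\cL^2}$ satisfies
\begin{align}\label{trace}
\|v\bar\gamma\|_{L^p}\lesssim\|v\|_{W^{1,p}}\qquad\text{for all }v\in W^{1,p}.
\end{align}
\end{prop}

\begin{proof}
By (H1) and Schauder estimates, $\bA^{-1}\bP\dv$ is bounded from $C^\delta$ to $C^{1,\delta}$. Consider
$$v\longmapsto\bA^{-1}\bP\dv\big(\kappa J_\varepsilon\tau(h[u_*+v])-v\otimes v\big).$$
By Proposition \ref{prop1}, this map is continuous and compact on the ball $\|v\|_{C^{1,\delta}}\le C_1\kappa$. It preserves the ball if $C_1$ is large and $\kappa$ is small, independently of $\varepsilon$. Schauder's theorem gives a fixed point $v_\varepsilon$. The field $u_\varepsilon=u_*+v_\varepsilon$ solves
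\begin{align}\label{reg}
-\nu\Delta u_\varepsilon=\bP\big(f-u_\varepsilon\cdot\nabla u_\varepsilon+\kappa J_\varepsilon\dv\tau(h[u_\varepsilon])\big),
\end{align}
and it is smooth by elliptic regularity.

By (H2), for small $\kappa$ the fields $u_\varepsilon$ satisfy the hypotheses of Proposition \ref{prop2} with a fixed $M$. The weight $|u_\varepsilon|^{-p}$ is comparable to $\dist(\cdot,Z)^{-p}$. Since $p<2$, it is a Muckenhoupt $A_p$ weight with uniform constant. So $\nabla^2\Delta^{-1}\bP$ and $J_\varepsilon$ are uniformly bounded in the corresponding weighted space \cite{Stein}. From \eqref{reg}, \eqref{basic} and \eqref{key} we get, with the obvious notation,
$$\|m_\varepsilon\|_{L^p}\lesssim1+\big\||u_\varepsilon|^{-1}\nabla^2u_\varepsilon\big\|_{L^p}\lesssim1+\kappa\big\||u_\varepsilon|^{-1}\gamma_\varepsilon\big\|_{L^p}\lesssim1+\kappa\|m_\varepsilon\|_{L^p}.$$
The left side is finite, so $\|m_\varepsilon\|_{L^p}\lesssim1$ for small $\kappa$.

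Along a subsequence, $u_\varepsilon\to\bar u$ in $C^1$ and $h[u_\varepsilon]\to h[\bar u]$ in $C(\T;\cL^2)$. The limit is a stationary solution. The gradients $\nabla_xh[u_\varepsilon]$ converge weakly in $L^p(\cL^2)$. So \eqref{key} gives \eqref{trace} for smooth $v$ by lower semicontinuity, and then for all $v$ by Fatou's lemma.
\end{proof}

\section{The exponential decay rate}

Let $(u,h)$ be any weak solution. Put
$$w=u-\bar u,\qquad\sigma=\tau(h)-\tau(\bar h),\qquad\Phi_T(G)=\int_0^Te^{\theta t}\big(\|G\|^p_{L^p}+\|G\|^2_{L^2}\big)dt .$$
The exponent $p$ is needed for small perturbations, because of \eqref{trace}. The exponent $2$ is needed for large ones, where only the entropy is available. The following estimate holds without any smallness of $w$.

\begin{prop}\label{prop4}
For all small $\theta>0$, uniformly in $T$,
\begin{align}\label{stress}
\Phi_T(\sigma)+\sup_{t\le T}e^{\theta t}\|\psi-\bar\psi\|^p_{L^1(\T\times B)}\lesssim1+\int_{\T}\sH(h_0)\,dx+\Phi_T(\nabla w).
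\end{align}
\end{prop}

\begin{proof}
We work along a trajectory $X(t,x)$ of $u$, with the propagator $S$ of Lemma \ref{lem4}. By \eqref{trace}, $u\cdot\nabla\bar h\in L^1_{loc}(L^1(\cL^2))$, so the chain rule of \cite{DL} applies to $\bar h$. It gives $\frac d{dt}\bar h(X)=L_{\nabla\bar u}\bar h+w\cdot\nabla\bar h$. Hence $g=(h-\bar h)(t,X)$ satisfies, for a.e.\ $x$,
\begin{align}\label{geq}
g(t)=S(t,s)g(s)+\int_s^tS(t,s')\big(D_{\nabla w}\bar h-w\cdot\nabla\bar h\big)ds' .
\end{align}
Both $g$ and the source have mean zero in $q$. By \eqref{basic} and \eqref{hol}, the $\cL^2$ norm of the source is at most $C\beta$, where $\beta=|\nabla w|+|w|\bar\gamma$.

For integers $0\le j\le T$ put $I_j=[j,j+1]\cap[0,T]$, and
$$a_j=\int_{I_j}|\nabla w|^2dt,\qquad b_j=a_j+\int_{I_j}\beta^pdt,\qquad r_j=\|g(j)\|_{\cL^1}\le2 .$$
Call $I_j$ \emph{good} if $a_j\le1$. On a good interval $\int|\nabla u|^2\le2\Lambda^2+2$. We use Lemma \ref{lem2} with $K=4\Lambda^2+4$.

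\medskip\noindent{\bf The distance to $\bar h$.}
Let $j+1\le T$. If $I_j$ is good, then \eqref{geq} and \eqref{contr} give
$$r_{j+1}\le(1-\eta)r_j+Cb_j^{1/p}.$$
If $I_j$ is not good, the same inequality holds because $r_{j+1}\le2\le2b_j^{1/p}$. By convexity,
\begin{align}\label{rec1}
r_{j+1}^p\le(1-\eta)r_j^p+Cb_j .
\end{align}
The $\cL^1$ contraction also gives $\sup_{I_j}\|g\|^p_{\cL^1}\lesssim r_j^p+b_j$.

\medskip\noindent{\bf The entropy.}
By \eqref{ent} and Lemma \ref{lem1}(b), there is $c_0>0$ such that
$$\sH(h(j+1))\le e^{-c_0}\sH(h(j))+\Lambda^2+a_j .$$
Let $E_j=\big(\sH(h(j))-\Lambda^2/(1-e^{-c_0})\big)_+$. Then
\begin{align}\label{rec2}
E_{j+1}\le e^{-c_0}E_j+a_j,\qquad\int_{I_j}\sI(h)\,dt\lesssim1+E_j+a_j .
\end{align}

\medskip\noindent{\bf The stress.}
Let $j\ge1$, and suppose first that $I_{j-1}$ and $I_j$ are both good. Apply \eqref{smooth} to $h$ and to \eqref{geq}, starting from time $j-1$. On $I_j$ we get
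$$|\sigma|\lesssim\|g\|_{\cL^2}\lesssim\min\big(1,\ r_{j-1}+(b_{j-1}+b_j)^{1/p}\big).$$
In particular $|\sigma|^2\lesssim|\sigma|^p$ on $I_j$.

Suppose instead that one of the two intervals is not good. Then $a_{j-1}+a_j\ge1$. By \eqref{basic} and \eqref{rec2},
$$\int_{I_j}(|\sigma|^p+|\sigma|^2)dt\lesssim1+\int_{I_j}\sI(h)dt\lesssim E_j+a_{j-1}+a_j .$$
In both cases
\begin{align}\label{rec3}
\int_{I_j}(|\sigma|^p+|\sigma|^2)dt\lesssim r_{j-1}^p+E_j+b_{j-1}+b_j .
\end{align}
For $j=0$ the left side is at most $C(1+E_0+b_0)$.

\medskip
Choose $\theta$ with $e^\theta\max(1-\eta,e^{-c_0})<1$. We multiply \eqref{rec1}, the first inequality in \eqref{rec2}, and \eqref{rec3} by $e^{\theta j}$ and sum over $j$. This gives, along the trajectory,
$$\int_0^Te^{\theta t}(|\sigma|^p+|\sigma|^2)dt+\sup_{t\le T}e^{\theta t}\|g\|^p_{\cL^1}\lesssim1+\sH(h_0)+\int_0^Te^{\theta t}(|\nabla w|^2+\beta^p)dt .$$
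Finally we integrate in $x$. The flow preserves measure, and $\|\beta\|_{L^p}\lesssim\|\nabla w\|_{L^p}$ by \eqref{trace} and the Poincar\'e inequality. This proves \eqref{stress}.
\end{proof}

\noindent{\bf The proof of Theorem \ref{th1}.}
The stationary solution is that of Proposition \ref{prop3}.

(i) Let $v=\bar u-u_*$. Then
$$w_t+\bA w=\bP\dv G,\qquad G=\kappa\sigma-w\otimes w-v\otimes w-w\otimes v .$$
Let $\varepsilon_0\le1$, and suppose that $\|w\|_{L^2}\le\varepsilon_0$ on $[0,T]$. The Gagliardo--Nirenberg and Poincar\'e inequalities give
$$\|w\otimes w\|^2_{L^2}\lesssim\varepsilon_0^2\|\nabla w\|^2_{L^2},\qquad\|w\otimes w\|^p_{L^p}\lesssim\|w\|^2_{L^2}\|\nabla w\|_{L^2}^{2p-2}\lesssim\varepsilon_0^{2p-2}\|\nabla w\|^2_{L^2}.$$
Also $\|v\|_{L^\infty}\lesssim\kappa$. By Lemma \ref{lem5} and Proposition \ref{prop4},
\begin{align*}
\sup_{[0,T]}e^{\theta t}\|w\|^2_{L^2}+\Phi_T(\nabla w)&\lesssim\|w_0\|^p_{L^2}+\Phi_T(G)\\
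&\lesssim\|w_0\|^p_{L^2}+\kappa^p\Big(1+\int\sH(h_0)dx\Big)+(\kappa^p+\varepsilon_0^{2p-2})\Phi_T(\nabla w).
\end{align*}
All terms are finite. We fix $\varepsilon_0$ small and take $\kappa$ small, so that the last term is absorbed. Since $\kappa\int\sH(h_0)\le1$,
\begin{align}\label{close}
\sup_{[0,T]}e^{\theta t}\|w\|^2_{L^2}+\Phi_T(\nabla w)\lesssim\|u_0-u_*\|^p_{L^2}+\kappa^{p-1}.
\end{align}
If $\varepsilon_1$ and $\kappa_0$ are small, this implies $\|w\|_{L^2}\le\varepsilon_0/2$ on $[0,T]$. By continuity, \eqref{close} holds for all $T$. Together with \eqref{stress} and $p<2$, it gives \eqref{decay}.

(ii) We show that every weak solution satisfies the hypothesis of (i) at some later time. The energy equality and \eqref{basic} give
$$\frac d{dt}\|u\|^2_{L^2}+\frac{3\nu}2\|\nabla u\|^2_{L^2}\le C+C\kappa^2\int\sI(h)dx .$$
Add $\nu$ times the integral of \eqref{ent} over all trajectories. For small $\kappa$ we obtain
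$$\frac d{dt}\Big(\|u\|^2_{L^2}+\nu\int\sH(h)dx\Big)+\nu\|\nabla u\|^2_{L^2}+\frac\nu4\int\sI(h)dx\le C .$$
By Lemma \ref{lem1}(b) there is a constant $M_0$, independent of $\kappa$ and of the solution, such that
\begin{align}\label{absorb}
\|u(t)\|^2_{L^2}+\int\sH(h(t))dx+\int_t^{t+1}\|\tau(h)\|^2_{L^2}ds\le M_0
\end{align}
for all $t$ larger than some $t_0$, which depends on the solution.

Now consider the Navier--Stokes semiflow. By \eqref{close} with $\kappa=0$, $u_*$ is Lyapunov stable in $L^2$. The time-one map sends the ball $\{\|u\|^2_{L^2}\le M_0\}$ to a relatively compact set. By (H3), continuous dependence and a finite covering, there is $T_0$ such that every Navier--Stokes solution starting in this ball is within $\varepsilon_1/2$ of $u_*$ at time $T_0$.

Let $\tilde u$ be the Navier--Stokes solution with $\tilde u(t_0)=u(t_0)$. The usual $L^2$ stability estimate in two dimensions and \eqref{absorb} give
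$$\|(u-\tilde u)(t_0+T_0)\|^2_{L^2}\le C(M_0,T_0)\,\kappa^2\int_{t_0}^{t_0+T_0}\|\tau(h)\|^2_{L^2}dt\le C\kappa^2 .$$
If $\kappa_0$ is small, then (i) applies from time $t_0+T_0$. So \eqref{decay} holds. Applied to a stationary weak solution, it gives uniqueness. \hfill$\Box$

\medskip
\noindent{\bf The proof of Corollary \ref{cor}.}
If $\|\nabla u_*\|_{L^\infty}<\nu$, then (H1) and (H3) follow from the energy identity and the Poincar\'e inequality.

For the four-roll mill, (H2) is immediate. We check (H1) and (H3) by the argument of Marchioro \cite{Mar}. A perturbation $v=\nabla^\perp\phi$ with vorticity $\omega=\Delta\phi$ satisfies
$$\omega_t+u_*\cdot\nabla(\omega+\phi)+v\cdot\nabla\omega=\nu\Delta\omega .$$
Both transport terms vanish when tested with $\omega+\phi$. Hence $\sum_\xi|\xi|^2(|\xi|^2-1)|\hat\phi(\xi)|^2$ decays at least like $e^{-4\nu t}$, for the equation and for its linearization. The modes with $|\xi|=1$ are damped at rate $\nu$. Every term that forces them contains a mode with $|\xi|>1$. As the energy is bounded, they decay exponentially too. \hfill$\Box$

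\section{Solutions for an arbitrary force}

The point of the next lemma is that the Lipschitz bound does not depend on $\delta$. This allows us to choose $\delta$ after $\Lambda$.

\begin{lemm}\label{lem6}
There is $\Lambda=\Lambda(f,\nu,M)$ with the following property. Let $0<\delta\le\frac14$ and $\|G\|_{L^\infty(C^\delta)}\le\delta$. Let $u$ solve either
$$u_t-\nu\Delta u=\bP(f-u\cdot\nabla u+\dv G),\qquad\|u_0\|_{C^2}\le M,$$
or, with $G$ independent of time, $-\nu\Delta u=s\bP(f-u\cdot\nabla u+\dv G)$ for some $s\in[0,1]$. Then $\|\nabla u\|_{L^\infty}\le\Lambda$ and $\|u\|_{C^{1,\delta}}\le M_\delta$ at all times, where $M_\delta$ depends only on $f,\nu,M,\delta$.
\end{lemm}

\begin{proof}
Write $u=z+y$, where $z$ solves the same problem without the term $u\cdot\nabla u$. We have
$$\|\nabla e^{\nu t\Delta}\bP\dv G\|_{L^\infty}\lesssim t^{-1+\delta/2}e^{-\nu t/2}\|G\|_{C^\delta},$$
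uniformly in $\delta$. So $\|\nabla z\|_{L^\infty}\lesssim1+\delta^{-1}\|G\|_{L^\infty(C^\delta)}\lesssim1$. Schauder estimates give $\|z\|_{C^{1,\delta}}\le C_\delta$.

In the stationary case the energy identity bounds $u$ in $H^1$. In the evolution case it bounds $\|u(t)\|^2_{L^2}+\int_t^{t+1}\|\nabla u\|^2_{L^2}$, and hence $\int_t^{t+1}\|u\|^4_{L^4}$. Moreover
$$\tfrac d{dt}\|\nabla y\|^2_{L^2}\lesssim\|u\|^4_{L^4}\|\nabla y\|^2_{L^2}+\|u\|^2_{L^2}\|\nabla z\|^2_{L^\infty}.$$
The uniform Gr\"onwall lemma then bounds $u$ in $L^\infty(H^1)$.

In both cases $u\cdot\nabla u$ is bounded in $L^{3/2}$, so $y$ is bounded in $W^{1,4}$. Then $u\cdot\nabla u$ is bounded in $L^4$, so $y$ is bounded in $C^{1,1/4}$. None of these bounds depends on $\delta$.
\end{proof}

\noindent{\bf The proof of Theorem \ref{th2}.}
Take $\Lambda$ from Lemma \ref{lem6}, and then $\delta$ as in \eqref{class}.

(i) For a divergence-free field $u\in C^{1,\delta}$ put
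$$\Pi u=\frac{u}{\max\big(1,\ \|\nabla u\|_{L^\infty}/\Lambda,\ \|u\|_{C^{1,\delta}}/M_\delta\big)},\qquad G_\varepsilon(u)=\kappa J_\varepsilon\tau(h[\Pi u]).$$
By Proposition \ref{prop1}, $\|G_\varepsilon(u)\|_{C^\delta}\le\delta$ for small $\kappa$, independently of $u$ and $\varepsilon$. The map
$$u\longmapsto(-\nu\Delta)^{-1}\bP\big(f-u\cdot\nabla u+\dv G_\varepsilon(u)\big)$$
is continuous and compact on $C^{1,\delta}$. Lemma \ref{lem6} and Schaefer's theorem give a fixed point $u_\varepsilon$, and $\Pi u_\varepsilon=u_\varepsilon$. A subsequence converges in $C^1$ as $\varepsilon\to0$. By Proposition \ref{prop1}, the limit is a stationary solution.

(ii) Let $N=\Lambda+1$, and let $\mathcal K$ be the set of tensor fields $G$ on $\mathbb R_+\times\T$ with
$$\|G\|_{L^\infty(C^\delta)}\le\delta,\qquad\|e^{-Nt}\nabla G\|_{L^4(\mathbb R_+\times\T)}\le1 .$$
This set is convex, and it is compact and metrizable in the topology of distributions. For $G\in\mathcal K$, let $u$ be the solution in Lemma \ref{lem6} with data $u_0$. Maximal regularity gives $\|e^{-Nt}\nabla^2u\|_{L^4(\mathbb R_+\times\T)}\lesssim1$.

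Let $h$ solve \eqref{eq1} along the flow of $u$, with data $h_0$. By Lemma \ref{lem3}(b) it is bounded in $\cH^1$. Let $x_s,y_s$ be the trajectories through $x,y$ at time $t$, so that $|x_s-y_s|\le e^{\Lambda(t-s)}|x-y|$ for $s\le t$. By \eqref{duh},
$$\|h(t,x)-h(t,y)\|_{\cL^2}\lesssim e^{-ct}\|h_0(x_0)-h_0(y_0)\|_{\cL^2}+\int_0^te^{-c(t-s)}|\nabla u(s,x_s)-\nabla u(s,y_s)|\,ds .$$
Since $\delta\Lambda\le c/2$, this gives $\|h\|_{L^\infty(C^\delta(\cL^2))}\lesssim1$.

Next we insert the inequality $|\nabla u(x)-\nabla u(y)|\lesssim|x-y|\big(\mathcal M\nabla^2u(x)+\mathcal M\nabla^2u(y)\big)$, where $\mathcal M$ is the maximal function. This gives
$$\|\nabla h(t)\|_{L^4(\cL^2)}\lesssim e^{\Lambda t}+\int_0^te^{\Lambda(t-s)}\|\nabla^2u(s)\|_{L^4}ds .$$
By Young's inequality, $e^{-Nt}\nabla h$ is bounded in $L^4(\mathbb R_+\times\T;\cL^2)$.

Hence $G\mapsto\kappa\tau(h)$ maps $\mathcal K$ into itself for small $\kappa$. This map is continuous. Indeed, if $G_n\to G$ in $\mathcal K$, then $u_n\to u$ in $C^1$ locally uniformly in time, by compactness and uniqueness for the Navier--Stokes equations. Then $h_n\to h$ by \eqref{duh}. The Schauder--Tychonoff theorem gives a fixed point, which is the required solution.

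For uniqueness, let $(u+w,h+g)$ be another solution in the stated class with the same data. We use the energy identity for $w$ and, along the flow of $u+w$, the identity for $\|g\|^2_{\cL^2}$. The sources in the equation for $g$ satisfy
$$\|D_{\nabla w}h-w\cdot\nabla h\|_{L^2(\cL^2)}\lesssim\big(1+\|\nabla h\|_{L^4(\cL^2)}\big)\|\nabla w\|_{L^2}.$$
On any bounded time interval we therefore have
$$\tfrac d{dt}\big(\|w\|^2_{L^2}+\|g\|^2_{L^2(\cL^2)}\big)\lesssim\big(1+\|\nabla h\|^2_{L^4(\cL^2)}\big)\big(\|w\|^2_{L^2}+\|g\|^2_{L^2(\cL^2)}\big).$$
Gr\"onwall's inequality gives $w=0$ and $g=0$. \hfill$\Box$

\end{document}
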